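\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fixed point free involutions and homogeneous bent functions of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a Boolean function all of whose monomials have the same degree $d$.
Bent functions of this kind are known for $d=2$ and $d=3$. Meng, Zhang, Yang and Cui
conjectured that they exist for every $d\geq 2$, in every sufficiently large even
number of variables.

Translations act on the truth table of $f$ as fixed point free involutions $h$.
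Comparing the words fixed by these involutions with the images of homogeneous words
under the maps $1+h$, we construct for each $d\geq 3$ a homogeneous function of degree
$d$ whose images are part of a system of coordinates.

As an application we prove the conjecture. Moreover, for fixed $d\geq 3$ and even
$n\to\infty$, there are at least $2^{(2^{-d}-o(1))\binom nd}$ homogeneous bent
functions of degree $d$ in $n$ variables.
\end{abstract}

\section{Introduction}

Bent functions are the Boolean functions in an even number $n$ of variables which have
the largest possible distance from the first order Reed--Muller code \cite{Rothaus}.
They matter in coding theory, design theory and cryptography; see \cite{Carlet,Tokareva}.
A function is homogeneous if all monomials of its algebraic normal form have the same
degree $d$. Quadratic homogeneous bent functions exist for every even $n$. The first
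cubic ones were found for $n=6$ by Qu, Seberry and Pieprzyk \cite{QSP}, and by
\cite{SXP,CRB} they exist for every even $n\geq 6$. Further cubic examples are due to
Polujan and Pott \cite{PP}. To our knowledge no example with $d>3$ appears in the
literature.

For larger degrees the published results are negative. The value $d=n/2$ is impossible
if $n>6$ \cite{XSPC}, and so is $d=n/2-k$ for fixed $k$ and large $n$ \cite{MZYC}. In the
opposite direction, Meng, Zhang, Yang and Cui \cite{MZYC} conjectured that for every
$d\geq 2$ homogeneous bent functions of degree $d$ exist for all sufficiently large even
$n$ (see also \cite{Tokareva}). This conjecture is the subject of the present paper.

Our point of view resembles that of Borello and Willems \cite{BW}. They study a self-dual code
with a fixed point free involution $h$ by comparing two subcodes, the words fixed by $h$
and the image of $1+h$, and they show that these coincide exactly when the code is a
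projective module. We make the same comparison for truth tables, with translations as
involutions. The space of all functions is projective, so every fixed function is an
image. The homogeneous functions do not form a submodule, and their images are much more
restricted. We describe the discrepancy explicitly and remove it by adjoining further
involutions.

Three known ideas are used. Bentness is verified as in the construction of
Maiorana and McFarland \cite{McF}. Disjoint copies of a variable are obtained from the
parity checks of an array, as in codes for private information retrieval \cite{FVY}.
Unwanted products are removed with the help of new variables, in the spirit of the degree
reduction of Bass, Connell and Wright \cite{BCW}.

In the first part of the paper we build homogeneous systems of coordinates (Proposition
\ref{frames}) and a homogeneous function whose images under many involutions are a
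permutation of some of the coordinates (Theorem \ref{images}). In the second part,
Section \ref{application}, we deduce the conjecture for every degree, together with a
lower bound on the number of homogeneous bent functions (Theorem \ref{main}). No computer
calculation is needed.

\section{Preliminaries}

We write $K=\F_2$. A function is a map $K^n\to K$, identified with its algebraic normal
form. It is \emph{bent} if
$$\sum_{x\in K^n}(-1)^{f(x)+L(x)}=\pm 2^{n/2}$$
for every linear form $L$. By $\HH_e$ we denote the space spanned by the monomials of
degree $e$. Two functions are \emph{disjoint} if no variable occurs in both. We shall
constantly use that
\begin{equation}\label{product}
FF'\in\HH_{e+e'}\quad\text{if $F\in\HH_e$ and $F'\in\HH_{e'}$ are disjoint.}
\end{equation}

The functions form a code of length $2^n$, on whose coordinates a nontrivial translation
$h$ acts as a fixed point free involution. We put $\phi(F)=F+F^h$. The kernel of $\phi$
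consists of the fixed functions and contains the image of $\phi$. As in the proof of
\cite[Theorem 1]{BW}, kernel and image agree on a $K\langle h\rangle$-module if and only
if this module is projective. The space of all functions is projective, and we need the
following version of this fact for several involutions.

\begin{lemma}\label{free}
Let $h_u$, $u\in D$, be translations, with associated maps $\phi_u$. Let $s_u$ be linear
forms with $\phi_u(s_u)=1$ and $\phi_u(s_v)=0$ for $v\neq u$. Call a function
\emph{fixed} if it is fixed by all $h_u$. If $\psi_u$, $u\in D$, are fixed functions, then
$\phi_u(F)=\psi_u$ for all $u$ if and only if
$$F=\sum_{u\in D}s_u\psi_u+R$$
with a fixed function $R$.
\end{lemma}

\begin{proof}
Since $\psi_v$ is fixed, $\phi_u(s_v\psi_v)=\phi_u(s_v)\psi_v$. Hence $\phi_u$ maps
$F+\sum_v s_v\psi_v$ to $\phi_u(F)+\psi_u$.
\end{proof}

The next result shows that the lemma has no analogue inside $\HH_d$. It only serves to
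explain the shape of our construction.

\begin{prop}\label{obstruction}
Let $F\in\HH_d$ with $d\geq 2$. If $\phi(F)$ is affine and not constant for some
translation $h$, then $d-1$ is a power of $2$.
\end{prop}

\begin{proof}
Regard monomials as sets of variables, and let $U$ be the set of variables changed by
$h$. For a set $T$ with $|T|<d$, the coefficient of $T$ in $\phi(F)$ is the parity of the
number $N(T)$ of monomials $M$ of $F$ with $T\subseteq M\subseteq T\cup U$. Thus $N(T)$ is
even for $2\leq|T|\leq d-1$, and $N(\{x\})$ is odd for some variable $x$. For
$1\leq j\leq d-2$, double counting gives
$$\binom{d-1}{j}N(\{x\})=\sum_{T\subseteq U\setminus\{x\},\ |T|=j}N(T\cup\{x\}).$$
So all these binomial coefficients are even, and $d-1$ is a power of $2$.
\end{proof}

\begin{remark}
The function in Lemma \ref{free} is bent if the fixed linear forms span a space of
dimension $|D|$ and the $\psi_u$ are a permutation of the corresponding coordinates
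\cite{McF}. By Proposition \ref{obstruction}, a homogeneous function of this kind cannot
come from a linear or a triangular permutation, unless $d-1$ is a power of $2$.
\end{remark}

For the rest of the paper we fix $d\geq 3$.

\begin{defi}
A \emph{frame} consists of a finite set of variables, a subset $\{x_j\mid j\in J\}$ of
\emph{free variables}, and $\lambda\geq 1$ homogeneous functions $y_1,\ldots,y_\lambda$ of
degrees between $1$ and $d-1$, called \emph{parameters}, with the following properties.
\begin{itemize}
\item[(F1)] The map $x\mapsto\big(y_1(x),\ldots,y_\lambda(x),(x_j)_{j\in J}\big)$ is a
bijection onto $K^\lambda\times K^J$. For each value of the parameters, every variable is
an affine function of the free variables.
\item[(F2)] For $j\in J$ and $1\leq w\leq d-1$ there is $t_{j,w}\in\HH_w$ such that
$t_{j,w}+x_j$ is a function of the parameters.
\end{itemize}
\end{defi}

\begin{prop}\label{frames}
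There are frames for which $\lambda/|J|$ is arbitrarily small.
\end{prop}

\begin{proof}
Write $F\equiv F'$ if $F+F'$ is a function of the parameters. This relation is preserved
when both sides are multiplied by a function of the parameters. By a \emph{system of
height $e$} we mean variables and parameters as above, satisfying (F1) and the following
two conditions for every $j\in J$.
\begin{itemize}
\item[(A)] There are linear forms $a_{j,1},\ldots,a_{j,d-2}\equiv 0$ such that the forms
$x_j$, $x_j+a_{j,1}$, \ldots, $x_j+a_{j,d-2}$ are pairwise disjoint.
\item[(B)] For $S\subseteq\{1,\ldots,d-2\}$ and $|S|<w\leq e$ there is $F_{j,S,w}\in\HH_w$
with $F_{j,S,w}\equiv x_ja_{j,S}$, where $a_{j,S}=\prod_{i\in S}a_{j,i}$.
\end{itemize}
A system of height $d-1$ is a frame, with $t_{j,w}=F_{j,\emptyset,w}$. We show by induction
on $e$ that $\lambda/|J|$ can be made arbitrarily small.

For $e=1$ index the variables by $\{1,\ldots,\nu\}^{d-2}$ and let
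$J=\{1,\ldots,\nu-1\}^{d-2}$. As parameters take a basis of the span of the sums along the
lines parallel to the axes. The arrays with all line sums zero form a product of even
weight codes, which has $J$ as an information set. So (F1) holds and
$\lambda=\nu^{d-2}-(\nu-1)^{d-2}$. The sums along the $d-2$ lines through $j$ satisfy (A),
and (B) is trivial. Finally $\lambda/|J|\to 0$ as $\nu\to\infty$.

Now let $2\leq e\leq d-1$ and consider a system of height $e-1$. Take disjoint copies of
it, namely one copy for each $k\in\{1,\ldots,\nu\}$ and one for each
$S\subseteq\{1,\ldots,d-2\}$ with $|S|\leq e-2$. We indicate the copy by an upper index.
The new free variables are those of the copies $1,\ldots,\nu$. The new parameters are the
parameters of all copies, together with the functions
$$G_{j,S}=F^S_{j,\emptyset,e-1}+\sum_{k=1}^{\nu}F^k_{j,S,e-1}\in\HH_{e-1}
\qquad(j\in J,\ |S|\leq e-2).$$
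Up to a function of the old parameters, $G_{j,S}$ equals $x_j^S+\sum_k x_j^ka^k_{j,S}$.
Solving for $x_j^S$ gives (F1). Condition (A), and condition (B) for $w<e$, are inherited.

It remains to prove (B) for $w=e$ and a free variable $x_j^k$. Suppose first that
$0<|S|<e$. Choose $i\in S$ and put $S'=S\setminus\{i\}$. The function
$G_{j,S'}+F^k_{j,S',e-1}$ lies in $\HH_{e-1}$ and contains no variable of the copy $k$.
By \eqref{product},
$$x_j^ka^k_{j,S}\equiv a^k_{j,i}\big(G_{j,S'}+F^k_{j,S',e-1}\big)\in\HH_e.$$
For $S=\emptyset$ we omit the index $k$ and use (A), which gives
$$\sum_{T\subseteq\{1,\ldots,e-1\}}x_ja_{j,T}=x_j\prod_{i=1}^{e-1}(1+a_{j,i})
=x_j\prod_{i=1}^{e-1}(x_j+a_{j,i})\in\HH_e.$$
The summands with $T\neq\emptyset$ have just been treated, so $x_j$ is congruent to an
element of $\HH_e$ as well.

The new system has $\nu|J|$ free variables and at most $(\nu+2^d)\lambda+2^d|J|$
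parameters. For $\nu\to\infty$ the quotient of these bounds tends to $\lambda/|J|$.
\end{proof}

\begin{remark}\label{delete}
Setting a free variable equal to $0$ turns a frame into a frame with the same number of
parameters and one free variable less.
\end{remark}

\section{Involutions acting on homogeneous functions}\label{involutions}

We first exhibit homogeneous functions whose images under the maps $\phi_u$ can be written
down.

\begin{defi}
A \emph{layer} on a finite set $E$ consists of variables $x_{0,i}$, $x_{u,i}$ and
$z_{u,i}$, where $u\in E$ and $1\leq i\leq d$. For $u\in E$ let $h_u$ add $1$ to all of
$x_{0,i}$, $x_{u,i}$, $z_{u,i}$, $1\leq i\leq d$. We put
$$g_i=x_{0,i}+\sum_{u\in E}x_{u,i}\qquad\text{and}\qquad g_S=\prod_{i\in S}g_i .$$
\end{defi}

The forms $g_i$ are fixed and pairwise disjoint. For $u\in E$ also the forms
\begin{equation}\label{chain}
x_{u,1},\quad x_{u,1}+g_1,\quad x_{u,2},\quad x_{u,2}+g_2,\quad\ldots
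\end{equation}
are pairwise disjoint.

\begin{lemma}\label{layer}
Let $1\leq e\leq d-1$ and let $V\in\HH_e$ be the product of the first $e$ forms in
\eqref{chain}. Then $\phi_v(V)=0$ for $v\neq u$, and
$$\phi_u(V)=1+\sum_{\tau\in\mathcal T_e}\ell_\tau\,g_{S(\tau)}.$$
Here $\ell_\tau$ is a product of $|\tau|$ pairwise disjoint fixed linear forms of the
layer. The finite set $\mathcal T_e$, the numbers $|\tau|$ and the sets $S(\tau)$ depend
only on $e$, and
\begin{equation}\label{sizes}
|\tau|\geq 1,\qquad |S(\tau)|\leq|\tau|,\qquad |\tau|+|S(\tau)|\leq e-1.
\end{equation}
\end{lemma}

\begin{proof}
The forms $a_i=x_{u,i}+g_i+z_{u,i}$ and $a_i'=z_{u,i}+x_{u,i+1}$ are fixed. The sums of
consecutive members of \eqref{chain} are $g_1$, $a_1+a_1'$, $g_2$, $a_2+a_2'$, and so on.
A product takes the value $1$ exactly when its first factor is $1$ and consecutive
factors agree. Therefore $V=x_{u,1}\Delta$, where
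$$\Delta=\prod_{i=1}^{\lfloor e/2\rfloor}(1+g_i)
\prod_{i=1}^{\lceil e/2\rceil-1}(1+a_i+a_i')$$
is fixed. So $\phi_u(V)=\Delta$ and $\phi_v(V)=0$ for $v\neq u$.

Multiply out the $e-1$ brackets and let $\mathcal T_e$ index the summands other than $1$.
No summand has both $a_i$ and $a_i'$ as factors. Apart from these pairs, the only pairs of
our forms which are not disjoint are $\{g_i,a_i\}$ and $\{g_i,a'_{i-1}\}$. Let $S(\tau)$ be
the set of those $i$ for which $g_i$ is a factor of the summand $\tau$ together with $a_i$
or $a'_{i-1}$. Let $\ell_\tau$ be the product of all factors other than the $g_i$ with
$i\in S(\tau)$. These factors are pairwise disjoint, and they include $a_i$ or $a'_{i-1}$
for each $i\in S(\tau)$. This gives \eqref{sizes}.
\end{proof}

The summands with $S(\tau)=\emptyset$ are homogeneous and cause no trouble. For each of the
other summands we shall adjoin a new involution. The involutions are indexed by a forest,
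which we define next.

\begin{defi}
A \emph{label} of \emph{side} $\eps\in\{0,1\}$ is
\begin{itemize}
\item[a)] a triple $(\eps,w,i)$ with $1\leq w\leq d-1$ and $1\leq i\leq d$, or
\item[b)] a pair $(\eps,P)$, where $P=\big((w_0,S_0),\ldots,(w_r,S_r)\big)$ with $r\geq 0$,
$$1\leq w_0<\cdots<w_r\leq d-1,\qquad\emptyset\neq S_i\subseteq\{1,\ldots,d\},\qquad
\textstyle\sum_i|S_i|\leq d-1.$$
\end{itemize}
We denote by $\mathcal A$ the set of all labels and put $m=|\mathcal A|+1$.
\end{defi}

Note that $m$ depends only on $d$. Fix a frame with parameters $y_1,\ldots,y_\lambda$.

\begin{defi}
Each vertex $u$ of the forest $D$ has a \emph{weight} $w(u)$, a \emph{side} $\eps(u)$ and
a \emph{place} $k(u)$. The roots have weight $1$ and are of two kinds.
\begin{itemize}
\item[a)] For $\alpha\in\mathcal A$ and $1\leq k\leq m$ there is a \emph{core root}
$(\alpha,k)$. Its place is $k$, and its side is opposite to that of $\alpha$.
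\item[b)] For each parameter there is a \emph{frame root}, of side $0$ and place $1$.
\end{itemize}
A vertex $u$ has a child $v=(u,w,\tau)$ for every $w$ with $w(u)\leq w\leq d-1$ and every
$\tau\in\mathcal T_{d-w}$ with $S(\tau)\neq\emptyset$. We put
$$w(v)=w+|\tau|,\quad\eps(v)=\eps(u),\quad k(v)=1,\quad\lev(v)=w,\quad S(v)=S(\tau).$$
\end{defi}

By \eqref{sizes}, a child $v$ satisfies
\begin{equation}\label{weights}
\lev(v)<\lev(v)+|S(v)|\leq w(v)\leq d-1-|S(v)|.
\end{equation}
In particular the forest is finite, and the number of descendants of a root depends only
on $d$. Since $\lambda\geq 1$, there is a constant $C_d$ with
\begin{equation}\label{count}
|D|\leq C_d\lambda.
\end{equation}
By Proposition \ref{frames} we may assume that
\begin{equation}\label{enough}
|J|\geq 2d(d-1)|D|.
\end{equation}
We assign distinct indices $j(v)\in J$ to the vertices $v$ which are not roots, and put
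$t_v=t_{j(v),w(v)}$.

For $\alpha\in\mathcal A$ let $T_\alpha$ be the set of all proper descendants of the roots
$(\alpha,1),\ldots,(\alpha,m)$. If $v\in T_\alpha$ and $v_0,\ldots,v_r=v$ are the vertices
which follow the root on the path to $v$, we put
$$\beta(v)=\Big(\eps(v),\big((\lev(v_0),S(v_0)),\ldots,(\lev(v_r),S(v_r))\big)\Big).$$
This is a label. Indeed $\lev(v_{i+1})\geq w(v_i)\geq\lev(v_i)+|S(v_i)|$ by
\eqref{weights}, so the levels increase and $\sum_i|S(v_i)|\leq w(v)\leq d-1$.

In addition to the variables of the frame we now introduce the following ones.
\begin{itemize}
\item For $\eps\in\{0,1\}$, $1\leq k\leq m$ and $1\leq w\leq d-1$, a layer $[\eps,k,w]$ on
the set of vertices of side $\eps$ and place $k$. Its variables have \emph{side} $\eps$
and \emph{level} $w$. We write $g_i^{\eps,k,w}$ and $g_S^{\eps,k,w}$ for its functions
$g_i$ and $g_S$.
\item For each label $\alpha=(\eps,P)$ and $1\leq k\leq m$, a variable $p_{\alpha,k}$. It
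has side $\eps$, and its level is the last number $w_r$ in $P$.
\end{itemize}
For $u\in D$ the involution $h_u$ acts simultaneously on the $d-1$ layers which belong to
$u$, and it leaves all other variables unchanged. Let $s_u$ be the variable $x_{u,1}$ of the
layer $[\eps(u),k(u),1]$. Then we are in the situation of Lemma \ref{free}.

For $w(u)\leq w\leq d-1$ let $V_{u,w}\in\HH_{d-w}$ be the function of Lemma \ref{layer}
formed for $u$ in the layer $[\eps(u),k(u),w]$. We write $\ell_{u,w,\tau}$ for the
corresponding products $\ell_\tau$. For a child $v$ of $u$ we put
$$g_{v,k}=g_{S(v)}^{\eps(v),k,\lev(v)}\qquad\text{and}\qquad g_v=g_{v,k(u)}.$$

Next we attach to each label $\alpha$ a vector $b_\alpha=(b_{\alpha,1},\ldots,b_{\alpha,m})$
of fixed functions:
\begin{equation}\label{defb}
b_{\alpha,k}=\begin{cases}
g_i^{\eps,k,w}&\text{if }\alpha=(\eps,w,i),\\[2pt]
p_{\alpha,k}+g_{S_0}^{\eps,k,w_0}&\text{if }\alpha=(\eps,P)\text{ and }r=0,\\[2pt]
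p_{\alpha,k}+g_{S_r}^{\eps,1,w_r}\,b_{\alpha^-,k}&\text{if }\alpha=(\eps,P)\text{ and }r\geq 1.
\end{cases}
\end{equation}
Here $\alpha^-$ arises from $\alpha$ by deleting the last pair of $P$. The $w_i$ are
distinct and $\sum_i|S_i|\leq d-1$. Hence $b_{\alpha,k}$ is a sum of products, each
consisting of at least $1$ and at most $d-1$ pairwise disjoint fixed linear forms. All its
variables are of side $\eps$.

Identify $K^m$ with the field $\F_{2^m}$, and let $\omega$ be an element of degree $m$ over
$K$. For the roots we define functions $c_u$ by
$$(c_{(\alpha,1)},\ldots,c_{(\alpha,m)})=\omega\,b_\alpha,$$
and by $c_u=y_i$ if $u$ is the frame root of $y_i$. For the other vertices $c_u$ is defined
in the following proposition. We call a function \emph{$w$-admissible} if it is a polynomial
in the parameters, the $t_v$ with $w(v)\leq w$, and the fixed linear forms in the variables
outside the frame. Admissible functions are fixed.

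\begin{prop}\label{recursion}
There are $w$-admissible functions $M_{u,w}\in\HH_w$, for $u\in D$ and
$w(u)\leq w\leq d-1$, with the following properties.
\begin{itemize}
\item[\rm a)] All variables of side $\eps(u)$ which occur in $M_{u,w}$ have level less
than $w$.
\item[\rm b)] For each child $v=(u,w,\tau)$ put
\begin{equation}\label{defc}
c_v=t_v+M_{u,w}\,\ell_{u,w,\tau}.
\end{equation}
Then, for every $u\in D$,
\begin{equation}\label{sum}
\sum_w M_{u,w}=c_u+\sum_w\ \sum_{\substack{\tau\in\mathcal T_{d-w}\\ S(\tau)=\emptyset}}
M_{u,w}\,\ell_{u,w,\tau}+\sum_{v\text{ child of }u}g_vt_v+X_u .
\end{equation}
Here $X_u=0$ unless $u$ is a core root, and
$$X_{(\alpha,k)}=\sum_{v\in T_\alpha}p_{\beta(v),k}\,c_v
+\sum_{k'\neq k}\ \sum_{v\text{ child of }(\alpha,k')}g_{v,k}\,c_v .$$
\end{itemize}
\end{prop}

\begin{proof}
If $u$ is a root, we split $c_u$ into its homogeneous components and give each of them its
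degree as \emph{nominal degree}. The other summands on the right of \eqref{sum} receive the
following nominal degrees.
$$\begin{array}{c|c|c|c|c}
c_u\ (u\text{ not a root})&M_{u,w}\ell_{u,w,\tau}&g_vt_v&p_{\beta(v),k}c_v&g_{v,k}c_v\\ \hline
w(u)&w+|\tau|&w(v)+|S(v)|&w(v)+1&w(v)+|S(v)|
\end{array}$$
By \eqref{sizes} and \eqref{weights} all these numbers lie between $w(u)$ and $d-1$. We let
$M_{u,w}$ be the sum of the summands of nominal degree $w$. Such a summand involves, directly
or through \eqref{defc}, only functions $M_{u',w'}$ with $w'<w$. So this is a definition by
induction on $w$, and \eqref{sum} holds.

We check by the same induction that each summand of nominal degree $w$ lies in $\HH_w$, is
$w$-admissible and satisfies a).

If $u$ is a root, then $c_u$ contains no variable of side $\eps(u)$. Its components are
admissible by the description after \eqref{defb}, or because $c_u$ is a parameter.

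For $w'<w$, the function $\ell_{u',w',\tau}$ lives in a layer of side $\eps(u')$ and level
$w'$. By a) it is disjoint from $M_{u',w'}$, so their product lies in $\HH_{w'+|\tau|}$. This
settles the summands $M_{u,w'}\ell_{u,w',\tau}$. It also shows that $c_v\in\HH_{w(v)}$ whenever
$v$ is a child with $w(v)\leq w$, and it gives the following information. The variables of
side $\eps(v)$ in $c_v$ have level at most $\lev(v)$, and those of level exactly $\lev(v)$ lie
in the layer $[\eps(v),k',\lev(v)]$, where $k'$ is the place of the parent of $v$.

Consequently $c_v$ is disjoint from $p_{\beta(v),k}$, which has side $\eps(v)$ and level
$\lev(v)$ and lies in no layer. It is also disjoint from $g_{v,k}$ for $k\neq k'$. Finally $t_v$
contains only variables of the frame, so it is disjoint from $g_v$. By \eqref{product} the
remaining summands are homogeneous of their nominal degrees. They satisfy a) because
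$\lev(v)<w(v)$, and they are $w$-admissible by \eqref{defc}.
\end{proof}

We can now prove the main result of this section. Let $c=(c_u)_{u\in D}$.

\begin{teo}\label{images}
The function
$$F=\sum_{u\in D}\ \sum_{w=w(u)}^{d-1}M_{u,w}V_{u,w}$$
lies in $\HH_d$, and there is a permutation $\Pi$ of $K^D$ such that
$(\phi_u(F))_{u\in D}=\Pi(c)$.
\end{teo}

\begin{proof}
By Proposition \ref{recursion} a), the functions $M_{u,w}$ and $V_{u,w}$ are disjoint. Hence
$F\in\HH_d$.

Put $\psi_u=\phi_u(F)$. Since the $M_{u,w}$ are fixed, Lemma \ref{layer} and \eqref{defc} give
$$\psi_u=\sum_wM_{u,w}+\sum_w\ \sum_{S(\tau)=\emptyset}M_{u,w}\,\ell_{u,w,\tau}
+\sum_{v\text{ child of }u}g_v(c_v+t_v).$$
Inserting \eqref{sum} we get
\begin{equation}\label{psi}
\psi_u=c_u+\sum_{v\text{ child of }u}g_vc_v+X_u .
\end{equation}
We claim that for a core root this means
\begin{equation}\label{core}
\psi_{(\alpha,k)}=c_{(\alpha,k)}+\sum_{v\in T_\alpha}b_{\beta(v),k}\,\psi_v .
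\end{equation}
To see this, expand each $\psi_v$ on the right by \eqref{psi}, where $X_v=0$, and collect the
coefficient of $c_v$ for $v\in T_\alpha$. If the parent $v'$ of $v$ lies in $T_\alpha$, then
$k(v')=1$ and $\beta(v')=\beta(v)^-$. By \eqref{defb} the coefficient is
$$b_{\beta(v),k}+b_{\beta(v'),k}\,g_v=p_{\beta(v),k}.$$
If the parent of $v$ is one of the roots $(\alpha,k')$, the coefficient is
$b_{\beta(v),k}=p_{\beta(v),k}+g_{v,k}$. In both cases this agrees with \eqref{psi}, which proves
\eqref{core}.

The vectors $b_\alpha$ are linear functions of the $c_u$ with $u$ a core root, and each $g_v$
is a product of entries of these vectors. So \eqref{psi}, for the vertices which are not core
roots, and \eqref{core} define a map $\Pi:K^D\to K^D$ with $(\psi_u)=\Pi(c)$. We show that the
argument of $\Pi$ can be recovered from its value. Equation \eqref{core} is the linear system
$$(\psi_{(\alpha,1)},\ldots,\psi_{(\alpha,m)})
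=\omega\,b_\alpha+\sum_{\beta\in\mathcal A}B_{\alpha\beta}\,b_\beta
\qquad(\alpha\in\mathcal A)$$
over $\F_{2^m}$, where
$$B_{\alpha\beta}=\sum_{v\in T_\alpha,\ \beta(v)=\beta}\psi_v\in K$$
is known. The characteristic polynomial of $B$ has coefficients in $K$ and degree
$|\mathcal A|<m$. So $\omega$ is not a root of it, and $\omega I+B$ is invertible. This determines
all $b_\alpha$, hence $c_u$ for the core roots, and all $g_v$. The other $c_u$ now follow from
\eqref{psi}, starting at the leaves of the forest. Thus $\Pi$ is injective, and therefore a
permutation.
\end{proof}

\section{Application to homogeneous bent functions of degree $d$}\label{application}

We keep the notation of Section \ref{involutions}. It remains to deal with the coordinates which
are not among the $s_u$ and the $c_u$.

Every vertex contributes $2d(d-1)$ variables to the layers, and the variables $x_{0,i}$ are as
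many as the forms $g_i$. So the fixed linear forms in the variables of the layers have a basis
which consists of all $g_i^{\eps,k,w}$ and of
$$A'=\big(2d(d-1)-1\big)|D|$$
further forms $q_1,\ldots,q_{A'}$. Let $j_1,\ldots,j_A$ be the elements of $J$ which are not of the
form $j(v)$, and put $t'_i=t_{j_i,d-1}$. By \eqref{enough} we have $A\geq|J|-|D|\geq A'$. We adjoin
a set $Z=\{q_{A'+1},\ldots,q_A\}$ of new variables, unchanged by all $h_u$, and define
$$f=F+\sum_{i=1}^{A}q_it'_i .$$
Since $t'_i\in\HH_{d-1}$ contains only variables of the frame, $f$ lies in $\HH_d$. Let $n$ be the
total number of variables.

\begin{lemma}\label{coordinates}
The map $x\mapsto(s,c,q,t')$ is a bijection from $K^n$ onto $K^D\times K^D\times K^A\times K^A$.
The parameters, the $t_v$ and the fixed linear forms in the variables outside the frame are
functions of $(c,q)$ alone. Moreover,
\begin{equation}\label{length}
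n=2|D|+2A=4d(d-1)|D|+2|Z|.
\end{equation}
\end{lemma}

\begin{proof}
The vector $c$ determines the parameters and all $b_\alpha$. By \eqref{defb} it therefore determines
the forms $g_i^{\eps,k,w}$ and the variables $p_{\alpha,k}$. Together with $q$ these are a basis of
the fixed linear forms outside the frame. In \eqref{defc} the function $M_{u,w}$ is $w$-admissible
and $w<w(v)$. So $(c,q)$ determines all $t_v$, by induction on $w(v)$. If $t'$ is known as well, then
(F2) gives all free variables and (F1) gives all variables of the frame. Finally $s$ supplies the
linear forms which are still missing. Thus the map is injective.

The forms $g_i^{\eps,k,w}$ and the variables $p_{\alpha,k}$ together are as many as the core roots. So
there are $|D|+m|\mathcal A|+A$ variables outside the frame. The frame has $\lambda+|J|$ variables,
which is $A$ plus the number of vertices other than core roots. This gives $n=2|D|+2A$, and both
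bijectivity and \eqref{length} follow.
\end{proof}

\begin{defi}
A function $f$ \emph{controls} a set $Z$ of its variables if, for every linear form $L$, the sum of
$(-1)^{f+L}$ over the variables outside $Z$ vanishes for all but one value of the variables in $Z$.
\end{defi}

\begin{prop}\label{bent}
The function $f\in\HH_d$ is bent and controls $Z$.
\end{prop}

\begin{proof}
By Theorem \ref{images} and Lemma \ref{free} we have $F=s\cdot\Pi(c)+R$, where $R$ is fixed. Now $F$ is
a polynomial in the parameters, the $t_v$ and the variables outside the frame. Putting $s=0$ and using
Lemma \ref{coordinates}, we see that $R$ is a function of $(c,q)$.

Let $L$ be a linear form. By (F1) and (F2), the part of $L$ in the variables of the frame is an affine
function of the $t_v$ and the $t'_i$, with coefficients which depend only on the parameters. Hence
$$L=\sigma\cdot s+\mu(c)\cdot t'+L'(c,q)$$
for some $\sigma\in K^D$, some map $\mu:K^D\to K^A$ and some function $L'$. It follows that
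$$f+L=s\cdot\big(\Pi(c)+\sigma\big)+t'\cdot\big(q+\mu(c)\big)+R(c,q)+L'(c,q).$$
For given $(c,q)$, the sum of $(-1)^{f+L}$ over $s$ and $t'$ is zero unless $\Pi(c)=\sigma$ and
$q=\mu(c)$. Exactly one pair $(c,q)$ satisfies these equations, and for this pair the sum is
$\pm2^{|D|+A}=\pm2^{n/2}$. Since the variables in $Z$ are entries of $q$, both assertions follow.
\end{proof}

To reach all large $n$ we take direct sums. To count, we add functions which do not disturb
bentness, as is done for the Maiorana--McFarland class in \cite[Section 3.3]{PP}.

\begin{teo}\label{main}
Let $d\geq 3$. There is $N(d)$ such that for every even $n\geq N(d)$ there exists a homogeneous bent
function of degree $d$ in $n$ variables. More precisely, the number $B(n,d)$ of these functions
satisfies
$$\big(2^{-d}-o(1)\big)\binom nd\leq\log_2B(n,d)\leq\binom nd$$
as $n$ tends to infinity through the even integers.
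\end{teo}

\begin{proof}
Let $0<\eta<\frac12$. We have $|Z|\geq|J|-2d(d-1)|D|$. By \eqref{count} and Proposition \ref{frames}, the
quotient $|D|/|J|$ can be made arbitrarily small. In view of \eqref{length} we may therefore choose the
frame so that \eqref{enough} is a strict inequality and so that the number $n_0$ of variables of $f$
satisfies
$$|Z|-1\geq\big(\tfrac12-\eta\big)n_0 .$$
Deleting one free variable as in Remark \ref{delete} does not change the forest. Repeating the
construction with the smaller frame, we get a second bent function in $\HH_d$. It has $n_0-2$ variables
and controls $|Z|-1$ of them.

The numbers $n_0/2$ and $n_0/2-1$ are coprime, so every sufficiently large even $n$ is a sum of terms
$n_0$ and $n_0-2$. Let $f^*$ be the corresponding sum of copies of our two functions on disjoint sets of
variables. The character sums of $f^*$ are products of those of the summands. Hence $f^*$ is bent, lies in
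$\HH_d$, and controls a set $Z^*$ of at least $(\frac12-\eta)n$ variables.

Let $G\in\HH_d$ contain only variables of $Z^*$. Since $f^*$ controls $Z^*$, adding $G$ changes at most the
sign of $\sum_x(-1)^{f^*(x)+L(x)}$. So $f^*+G$ is bent. In particular it is not zero, and it is homogeneous
of degree $d$. Thus
$$\log_2B(n,d)\geq\binom{|Z^*|}{d}\geq\Big(\big(\tfrac12-\eta\big)^d-o(1)\Big)\binom nd .$$
As $\eta$ was arbitrary, the lower bound follows. The upper bound is the dimension of $\HH_d$.
\end{proof}

\begin{remark}
The proof is constructive, but the value of $N(d)$ which it gives is very large. We do not know the
smallest number of variables in which a homogeneous bent function of degree $d\geq 4$ exists.
\end{remark}

For $d=2$ the function $x_1x_2+\cdots+x_{n-1}x_n$ is homogeneous and bent. Together with Theorem
\ref{main} this proves the conjecture of Meng, Zhang, Yang and Cui.

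\begin{coro}
For every $d\geq 2$ there are homogeneous bent functions of degree $d$ in every sufficiently large even
number of variables.
\end{coro}

\end{document}
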